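\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{class}{Classification of Simple Modules}
\newtheorem*{quiv}{Theorem on the Quiver Structure}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cat}{\operatorname{mod}_{\GL}(\D)}

\title{A short proof of the quiver description of equivariant $\mathcal{D}$-modules on $2\times2\times2$ hypermatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V=\C^2\otimes\C^2\otimes\C^2$, acted on by $\GL=\GL_2(\C)^3$. Perlman classified the simple $\GL$-equivariant $\D$-modules on $V$ and described the category of all coherent ones by a quiver with relations. We give a short proof of both results, in which the arrows of the quiver are explicit differential operators. A single Capelli identity and an elementary study of injective hulls replace the character formulas, characteristic cycles and computer calculations of the original proof.
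\end{abstract}

\maketitle

\section{Introduction}

Fix complex vector spaces $A$, $B$, $C$ with bases $\{a_1,a_2\}$, $\{b_1,b_2\}$, $\{c_1,c_2\}$. The group $\GL=\GL(A)\times\GL(B)\times\GL(C)$ has seven orbits on $V=A\otimes B\otimes C$ \cite[Table 10.3.1]{Lan}. Omitting tensor signs, they are:
\begin{itemize}
\item The origin $O_0$, and the four-dimensional orbit $O_1$ of $a_1b_1c_1$.
\item The five-dimensional orbit $O_A$ of $a_1(b_1c_1+b_2c_2)$, and the orbits $O_B$, $O_C$ obtained from it by permuting the factors. In \cite{Per} these are called $O_{1,2,2}$, $O_{2,1,2}$, $O_{2,2,1}$.
\item The seven-dimensional orbit $O_5$ of $v_5=a_2b_1c_1+a_1b_2c_1+a_1b_1c_2$.
\item The open orbit $O_6$ of $v_6=a_1b_1c_1+a_2b_2c_2$.
\end{itemize}
The letters $p,q$ always range over $\{A,B,C\}$. We write $S=\C[x_{ijk}]$ for the coordinate ring of $V$, $\D$ for its Weyl algebra, and $\cat$ for the category of $\GL$-equivariant coherent left $\D$-modules. The purpose of this article is to give a simpler proof of the two main results of Perlman \cite{Per}.

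\begin{class}
The category $\cat$ has eight simple objects. Two of them, $S$ and $G_6$, have full support. The others are $E$, $D_1$, $D_A$, $D_B$, $D_C$, $D_5$, attached to the trivial local systems on $O_0$, $O_1$, $O_A$, $O_B$, $O_C$, $O_5$. All eight are self-dual. The Fourier transform exchanges $S$ with $E$ and $G_6$ with $D_1$, and it fixes the remaining four.
\end{class}

\begin{quiv}
The category $\cat$ is equivalent to the category $\operatorname{rep}(\mathcal Q,\mathcal I)$ of finite-dimensional representations of the quiver $\mathcal Q$:
\[
\begin{tikzcd}[column sep=large]
s \arrow[r, shift left, "\varphi_0"] & d_5 \arrow[l, shift left, "\psi_0"] \arrow[r, shift left, "\varphi_1"] & e \arrow[l, shift left, "\psi_1"]
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=huge, row sep=large]
& d_A \arrow[dl, shift left, "\alpha_A"] \arrow[dr, shift left, "\gamma_A"] & \\
g_6 \arrow[ur, shift left, "\beta_A"] \arrow[r, shift left, "\beta_B"] \arrow[dr, shift left, "\beta_C"]
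& d_B \arrow[l, shift left, "\alpha_B"] \arrow[r, shift left, "\gamma_B"]
& d_1 \arrow[ul, shift left, "\delta_A"] \arrow[l, shift left, "\delta_B"] \arrow[dl, shift left, "\delta_C"] \\
& d_C \arrow[ul, shift left, "\alpha_C"] \arrow[ur, shift left, "\gamma_C"] &
\end{tikzcd}
\]
Here paths are composed from right to left, and the relations $\mathcal I$ are the $2$-cycles
\[
\varphi_0\psi_0,\quad \psi_0\varphi_0,\quad \varphi_1\psi_1,\quad \psi_1\varphi_1,\quad
\alpha_p\beta_p,\quad \beta_p\alpha_p,\quad \gamma_p\delta_p,\quad \delta_p\gamma_p,
\]
together with the following, for all $p\neq q$:
\[
\alpha_p\delta_p-\alpha_q\delta_q,\qquad \gamma_p\beta_p-\gamma_q\beta_q,\qquad \beta_p\alpha_q-\delta_p\gamma_q.
\]
\end{quiv}

The proof in \cite{Per} finds a \emph{witness weight} for each simple module, that is, a representation of $\GL$ occurring in it and in no other. For this it uses a formula for Kronecker coefficients, the characters of $\D$-modules on matrices, and an Euler characteristic on a resolution of $\overline{O_1}$. The arrows and relations are then obtained from the Bernstein--Sato polynomial of the hyperdeterminant $h$, local cohomology with determinantal and Segre supports, characteristic cycles, and Macaulay2 calculations for the projective cover of $D_A$. Later work on the subexceptional series \cite{LWe} and on $2\times2\times n$ hypermatrices with $n\geq3$ \cite{LP2} refers to \cite{Per} for the present case, and we know of no other proof.

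We need none of these inputs. Besides the list of orbits, we quote only the general facts recalled in Sections \ref{sec:D} and \ref{sec:quiv}. The witnesses are forced by a multiplicity one property of $S_h\oplus S_h\sqrt h$ and the Fourier transform. We then write the equivalence down. The vertices are the multiplicity spaces of the witnesses, and the arrows are $h$, the three quadratic covariants of $V$, and the corresponding constant coefficient operators. The key point is Lemma \ref{lem:inner}: between the vertices $d_5,d_A,d_B,d_C$, every natural map is a combination of an identity and of maps factoring through $s$ or $g_6$. The relations then come from one Capelli identity. This also determines the constants in the commutativity relations, which a count of paths leaves open.

Several ingredients are borrowed. The witnesses, and the use of $S_h$ and $S_h\sqrt h$ as injective hulls, are those of \cite{Per}, and Lemma \ref{lem:comp} is a quicker form of its computation of stabilizers. The projective modules are from \cite{LWa}, and Lemma \ref{lem:inj} is essentially \cite[Lemma 2.4]{LRW}. Functions on finite covers of an open orbit are studied systematically in \cite{Lor}. Applying quadratic operators to powers of the quartic invariant in order to locate supports is an idea from \cite[Remark 3.6]{LP1} and \cite[Section 3]{LWe}. Our Capelli identity is of the classical kind attached to the dual pair $(\mathrm O_4,\mathrm{Sp}_4)$, see \cite{How}. For multiplicity-free spaces, descriptions of $\D$-modules by invariant operators appear in \cite{Lev,Nan}. Deforming the exponent of $h$, as in Lemma \ref{lem:square}, is a device familiar from \cite{Bei}.

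\medskip
\noindent\textbf{Organization.} Section \ref{sec:prelim} sets up notation, recalls the general theory, and introduces the operators. Both theorems are proved in Section \ref{sec:cat}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representation Theory}\label{sec:rep}
On $2\times2$ matrices, consider the symmetric bilinear form
\[
\langle y,z\rangle=y_{11}z_{22}+y_{22}z_{11}-y_{12}z_{21}-y_{21}z_{12}.
\]
For $i=1,2$, form the slices $x_i=(x_{ijk})_{j,k}$ and $\partial_i=(\partial_{ijk})_{j,k}$. Define three $2\times2$ matrices with entries in $\D$:
\[
Q_A=\big(\langle x_i,x_l\rangle\big)_{i,l},\qquad
\Delta_A=\big(\langle\partial_i,\partial_l\rangle\big)_{i,l},\qquad
\Theta_A=\Big(\sum_{j,k}x_{ijk}\partial_{ljk}\Big)_{i,l}.
\]
Slicing along the other two indices gives $Q_p,\Delta_p,\Theta_p$ for $p=B,C$. The entries of the $\Theta_p$ span the image of the Lie algebra $\mathfrak g$ of $\GL$ in $\D$. For $g=(\xi,\eta,\zeta)\in\GL$ we have
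\begin{equation}\label{eq:cov}
Q_A(gv)=\det(\eta)\det(\zeta)\cdot\xi\,Q_A(v)\,\xi^T,
\end{equation}
and likewise for $B$ and $C$. For every $p$,
\begin{equation}\label{eq:values}
Q_p(v_5)=\begin{pmatrix}-2&0\\0&0\end{pmatrix},\qquad Q_p(v_6)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The three determinants $\det Q_p$ transform by the same character and agree at $v_6$, so they are equal. Their common value $h$ is Cayley's hyperdeterminant up to sign, and $h(\partial)=\det\Delta_p$ for every $p$. Evaluating at the orbit representatives shows that $h$ vanishes exactly on $V\setminus O_6=\overline{O_5}$. It also shows that $Q_A,Q_B,Q_C$ vanish simultaneously exactly on $\overline{O_1}$.

Let $N=S_h\oplus S_h\sqrt h$ be the coordinate ring of the double cover $\{(v,w)\mid w^2=h(v)\neq0\}$ of $O_6$. The group acts on this cover by $g(v,w)=(gv,\det\xi\det\eta\det\zeta\cdot w)$. For $r\in\frac12\mathbb Z$, define irreducible subrepresentations of $N$ by
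\[
W_r=\C\cdot h^r,\qquad W_{p,r}=\text{the span of the entries of }Q_ph^r.
\]
They have degrees $4r$ and $4r+2$. They lie in $S_h$ if $r\in\mathbb Z$, and in $S_h\sqrt h$ otherwise.

\begin{lemma}\label{lem:mult}
Each $W_r$ and each $W_{p,r}$ has multiplicity one in $N$.
\end{lemma}

\begin{proof}
The element that swaps the two basis vectors in all three factors fixes $v_6$ and exchanges the two points above it. So $\GL$ is transitive on the double cover. Evaluation at a point above $v_6$ therefore embeds $\Hom_{\GL}(W,N)$ into the space of linear forms on $W$ invariant under the stabilizer of that point. This settles the case $W=W_r$. The stabilizer contains the torus $\{(\diag(z,z^{-1}),\diag(z^{-1},z),\Id)\}$, whose weights on $W_{A,r}$ are $-2,0,2$. This settles $W_{A,r}$, and the other cases follow by symmetry.
\end{proof}

\subsection{Equivariant $\D$-modules and Local Cohomology}\label{sec:D}
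A $\D$-module is equivariant when the action of $\mathfrak g$ on it is the derivative of a rational action of $\GL$. We use the following standard facts \cite[Sections 2.6, 3.4 and Theorem 11.6.1]{HTT}, see also \cite[Section 2.2]{LRW}.
\begin{enumerate}
\item Objects of $\cat$ are holonomic, hence of finite length. The simple objects correspond to pairs $(O,\rho)$, where $O$ is an orbit and $\rho$ is an irreducible representation of the component group of its stabilizer. The support of this simple object is $\overline O$.
\item The equivariant coherent $\D_O$-modules on an orbit $O$ form a category equivalent to the finite-dimensional representations of that component group. In particular it is semisimple.
\item Holonomic duality is an exact anti-equivalence of $\cat$ that preserves supports and takes $(O,\rho)$ to $(O,\rho^*)$.
\end{enumerate}
If $Y\subseteq V$ is closed and $j$ is the inclusion of its complement, then the map $M\to j_*j^*M$ has kernel $H^0_Y(M)$ and cokernel $H^1_Y(M)$.

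\begin{lemma}\label{lem:inj}
Let $Y$ be a closed union of orbits, let $O$ be an orbit that is open in $Y$, and let $j$ be the inclusion of $U=V\setminus(Y\setminus O)$ in $V$. If $L$ is simple with support $\overline O$, then $j_*j^*L$ is the injective hull of $L$ among the objects of $\cat$ supported in $Y$. The quotient $(j_*j^*L)/L$ is supported in $\overline O\setminus O$.
\end{lemma}

\begin{proof}
For $M$ supported in $Y$, the module $j^*M$ is supported on the closed orbit $O$ of $U$. Such modules form a semisimple category, by (2) and Kashiwara's equivalence. Hence $\Hom(M,j_*j^*L)=\Hom(j^*M,j^*L)$ is exact in $M$. Taking $M$ simple shows that the socle of $j_*j^*L$ is $L$. Finally, $j_*j^*L$ is supported in $\overline O$ and agrees with $L$ on $U$.
\end{proof}

The Fourier transform $\F(M)$ is the vector space $M$, with $x_{ijk}$ acting as $\partial_{ijk}$ and $\partial_{ijk}$ acting as $-x_{ijk}$. This substitution exchanges $Q_p$ with $\Delta_p$ and sends $\Theta_p$ to $-\Theta_p^T-4\,\Id$. So $\F$ is a self-equivalence of $\cat$, with $\F^2(M)\cong M$ and $\F(S)=E$.

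\subsection{Representations of quivers}\label{sec:quiv}
Let $L_u$ be the simple objects of $\cat$. We call an irreducible representation of $\GL$ a \emph{witness} for $L_u$ if it occurs once in $L_u$ and does not occur in any other simple object. In this subsection we assume that every $L_u$ is self-dual and has a witness $W(u)$. Both assumptions are verified in Section \ref{sec:cat}.

The functor $M\mapsto M(u)=\Hom_{\GL}(W(u),M)$ is exact, so $\dim M(u)$ is the multiplicity $[M:L_u]$. It is represented by the object $P_u=\D\otimes_{U(\mathfrak g)}W(u)$ of $\cat$ \cite[Lemma 2.1]{LWa}, which is therefore the projective cover of $L_u$. Let $\Lambda(u,v)$ be the space of natural transformations $M(u)\to M(v)$. By Yoneda's lemma, $\Lambda(u,v)=P_u(v)$. Composition makes $\Lambda=\bigoplus_{u,v}\Lambda(u,v)$ a finite-dimensional algebra. Since $\bigoplus_uP_u$ is a projective generator, $M\mapsto\bigoplus_uM(u)$ is an equivalence from $\cat$ to the finite-dimensional left $\Lambda$-modules.

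Let $Y$ be a closed union of orbits. The objects supported in $Y$ are the modules over the quotient algebra $\Lambda^Y$ with
\[
\Lambda^Y(u,v)=\Lambda(u,v)\Big/\sum_{\operatorname{supp}L_w\not\subseteq Y}\Lambda(w,v)\circ\Lambda(u,w).
\]
Let $P^Y_u$ and $I^Y_u$ be the projective cover and injective hull of $L_u$ in this subcategory. They are dual to each other, so they have the same composition factors. Moreover $[I_u^Y:L_v]=\dim\Hom(P^Y_v,I^Y_u)=[P^Y_v:L_u]$. Thus, for $L_u$ and $L_v$ supported in $Y$,
\begin{equation}\label{eq:cartan}
\dim\Lambda^Y(u,v)=[I^Y_u:L_v]=\dim\Lambda^Y(v,u).
\end{equation}

\subsection{Operators on multiplicity spaces}\label{sec:ops}
For $M$ in $\cat$, put
\[
M_r=\Hom_{\GL}(W_r,M),\qquad M_{p,r}=\Hom_{\GL}(W_{p,r},M).
\]
We view $M_r$ as the set of $n\in M$ that transform like $h^r$. We view $M_{p,r}$ as the set of symmetric $2\times2$ matrices $m$ with entries in $M$ that transform like $Q_ph^r$. An irreducible subrepresentation of $M$ is determined up to isomorphism by its degree and its restriction to $\SL(A)\times\SL(B)\times\SL(C)$. Write $m^\sharp$ for the adjugate of a $2\times2$ matrix $m$. Under the special linear groups, $Q_p$ and $\Delta_p^\sharp$ transform alike, while $Q_p^\sharp$ and $\Delta_p$ transform contragrediently to them. So we have natural maps
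\begin{equation}\label{eq:ops}
\begin{aligned}
\delta_p&:M_r\to M_{p,r},& n&\mapsto Q_pn, &\qquad
\alpha_p&:M_{p,r}\to M_{r+1},& m&\mapsto\tr(Q_p^\sharp m),\\
\beta_p&:M_{r+1}\to M_{p,r},& n&\mapsto-\Delta_p^\sharp n, &\qquad
\gamma_p&:M_{p,r}\to M_r,& m&\mapsto\tr(\Delta_pm).
\end{aligned}
\end{equation}
It is immediate that, for every $p$,
\begin{equation}\label{eq:h}
\alpha_p\delta_p=2h,\qquad\gamma_p\beta_p=-2h(\partial).
\end{equation}
The Fourier transform dualizes the action of the special linear groups and sends degree $d$ to degree $-8-d$. Hence
\begin{equation}\label{eq:four}
\F(M)_r=M_{-2-r},\qquad\F(M)_{p,r}\cong M_{p,-3-r}\ \text{ via }m\mapsto m^\sharp.
\end{equation}
Under these identifications $\F$ exchanges $h$ with $h(\partial)$, $\alpha_p$ with $\gamma_p$, and $\beta_p$ with $-\delta_p$.

The following Capelli identity is the one computation in $\D$ that we need.

\begin{lemma}\label{lem:capelli}
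For $n\in M_r$ and $m\in M_{p,r}$ we have
\[
Q_p\Delta_p\,n=2r(2r+1)\,n\cdot\Id,\qquad Q_p\Delta_p\,m=(2r+3)(2r+4)\,m.
\]
\end{lemma}

\begin{proof}
Take $p=A$ and drop the subscript. The matrix of $\langle\ ,\ \rangle$ is its own inverse. So in orthonormal coordinates $y_{i1},\dots,y_{i4}$ on the $i$-th slice, with $\partial_{ia}=\partial/\partial y_{ia}$, we have
\[
Q_{il}=\sum_ay_{ia}y_{la},\qquad\Delta_{il}=\sum_a\partial_{ia}\partial_{la},\qquad\Theta_{il}=\sum_ay_{ia}\partial_{la}.
\]
The group $\SL(B)\times\SL(C)$ maps onto $\mathrm{SO}_4$. Therefore the operators $J_{ab}=\sum_k(y_{ka}\partial_{kb}-y_{kb}\partial_{ka})$ kill $n$ and the entries of $m$. Put $R_{il}=\sum_{k,a,b}y_{ia}y_{kb}\partial_{ka}\partial_{lb}$. Moving derivatives to the right gives
\[
\Theta^2=R+2\Theta,\qquad\sum_{a,b}y_{ia}\partial_{lb}J_{ab}=(Q\Delta+\Theta)_{il}-(R+4\Theta)_{il}.
\]
So $Q\Delta$ acts as $\Theta^2+\Theta$ on $n$ and on $m$. Finally, $\Theta n=2r\,n\cdot\Id$ and $\Theta m=(2r+3)m$. Indeed, it suffices to check these on $h^r$ and $Qh^r$, where they follow from $\Theta h=2h\cdot\Id$ and $\sum_k[\Theta_{ik},Q_{kl}]=3Q_{il}$.
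\end{proof}

The matrix $Q_p$ is invertible over $S_h$, with inverse $Q_p^\sharp/h$. Thus in $N$ we obtain
\begin{equation}\label{eq:N}
\begin{aligned}
\delta_p(h^r)&=Q_ph^r,&\qquad\alpha_p(Q_ph^r)&=2h^{r+1},\\
\beta_p(h^{r+1})&=-(2r+2)(2r+3)\,Q_ph^r,&\qquad\gamma_p(Q_ph^r)&=2(2r+3)(2r+4)\,h^r.
\end{aligned}
\end{equation}
Together with \eqref{eq:h}, this gives
\begin{equation}\label{eq:b}
h(\partial)\,h^{r+1}=(2r+2)(2r+3)^2(2r+4)\,h^r.
\end{equation}
After division by $h^r$ these identities are polynomial in $r$, so they remain valid when $r$ is an indeterminate.

\section{The category $\operatorname{mod}_{\GL}(\D_V)$}\label{sec:cat}

\subsection{Component groups for the orbits}

\begin{lemma}\label{lem:comp}
The component group of $O_6$ is $\mathbb Z/2\mathbb Z$. Those of the other orbits are trivial.
\end{lemma}

\begin{proof}
The case of $O_0$ is clear. Let $(\xi,\eta,\zeta)$ stabilize the representative given in the introduction. For $O_1$, this means that the three matrices are upper triangular and $\xi_{11}\eta_{11}\zeta_{11}=1$. For $O_A$, it means that $\xi$ is upper triangular and $\zeta=(\xi_{11}\eta^T)^{-1}$. Both groups are connected, and $O_B$, $O_C$ are symmetric to $O_A$.

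For $v_5$, equations \eqref{eq:cov} and \eqref{eq:values} force all three matrices to be upper triangular. The remaining conditions are
\[
\xi_{22}\eta_{11}\zeta_{11}=\xi_{11}\eta_{22}\zeta_{11}=\xi_{11}\eta_{11}\zeta_{22}=1,\qquad
\frac{\xi_{12}}{\xi_{11}}+\frac{\eta_{12}}{\eta_{11}}+\frac{\zeta_{12}}{\zeta_{11}}=0.
\]
They define a variety isomorphic to $(\C^*)^3\times\C^2$.

For $v_6$, the same two equations force each matrix to be diagonal or antidiagonal. To fix $v_6$, the three must be of the same kind, and each kind contributes a copy of $(\C^*)^4$.
\end{proof}

By Section \ref{sec:D}, there are exactly the eight simple objects named in the introduction, and all are self-dual. The modules $S_h$ and $S_h\sqrt h$ are the direct images of the trivial and the nontrivial equivariant connection of rank one on $O_6$. By Lemma \ref{lem:inj}, they are the injective hulls of $S$ and $G_6$ in $\cat$.

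\subsection{Witness weights for the simple $\D$-modules}

\begin{theorem}\label{thm:wit}
The simple objects have the following witnesses:
\[
\begin{array}{c|ccc|ccc}
\text{vertex }u& s&d_5&e&g_6&d_p&d_1\\
\text{simple }L_u& S&D_5&E&G_6&D_p&D_1\\ \hline
\text{witness }W(u)& W_0&W_{-1}&W_{-2}&W_{-1/2}&W_{p,-3/2}&W_{-3/2}
\end{array}
\]
The composition factors of $S_h$ are $S,D_5,E$, and those of $S_h\sqrt h$ are $G_6,D_A,D_B,D_C,D_1$. Each occurs once.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:mult}, each $W(u)$ occurs in exactly one factor of a composition series of $N$, and it occurs there once. It suffices to show that this factor is $L_u$. For then every simple object is a composition factor of $N$, and both assertions follow from Lemma \ref{lem:mult}.

Clearly $W_0\subset S$. The module $G_6$ contains $h^{k-1/2}$ for large integers $k$, since $S_h\sqrt h/G_6$ is $h$-torsion. By \eqref{eq:b} it contains $h^{-1/2}$, so $W_{-1/2}\subset G_6$. By \eqref{eq:N}, the entries of all three $\Delta_p$ kill $h^{-1/2}$. So $\F(G_6)$ is generated by an element killed by the entries of all three $Q_p$, and it is supported in $\overline{O_1}$. It is not $E=\F(S)$, and therefore $\F(G_6)=D_1$.

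Let $r=-2$ or $r=-3/2$, and let $L$ be the factor containing $W_r$. By \eqref{eq:b}, $h^kh(\partial)^kh^r$ is a nonzero multiple of $h^r$ for every $k\geq0$. So no power of $h(\partial)$ kills the image of $h^r$ in $L$. This means that $\F(L)$ has full support, so it is $S$ or $G_6$. By \eqref{eq:four} it contains $W_{-2-r}$. Hence $L=\F(S)=E$ when $r=-2$, and $L=\F(G_6)=D_1$ when $r=-3/2$.

Next consider $W_{A,-3/2}\subset S_h\sqrt h$. The modules $S$, $E$, $D_5$ are composition factors of $S_h$, the last because $S_h/S$ has support $\overline{O_5}$. By Lemma \ref{lem:mult}, none of them contains $W_{A,-3/2}$. By \eqref{eq:four}, this representation occurs in $G_6$ if and only if it occurs in $D_1$. These are distinct composition factors of $N$, so it occurs in neither. The factor containing it is thus one of $D_A,D_B,D_C$. Exchanging $B$ and $C$ preserves $h$ and $Q_A$, hence preserves the support of this factor. So the factor is $D_A$. The same argument applies to $D_B$ and $D_C$.

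Finally, $W_{-1}\subset S_h$ occurs in none of the five factors of $S_h\sqrt h$ just found. It does not occur in $S$, since its degree is negative. By \eqref{eq:four} it does not occur in $E$ either. So it occurs in $D_5$.
\end{proof}

By \eqref{eq:four}, the Fourier transform exchanges the witnesses of $S$ and $E$, exchanges those of $G_6$ and $D_1$, and fixes the other four. This completes the proof of the Classification of Simple Modules.

\subsection{The quiver structure of the category $\cat$}

We can now apply Section \ref{sec:quiv}. We regard the arrows of $\mathcal Q$ as elements of $\Lambda$ in the following way. The arrows $\alpha_p,\beta_p,\gamma_p,\delta_p$ are the operators \eqref{eq:ops} with $r=-3/2$. The others are
\[
\varphi_0=h(\partial):M_0\to M_{-1},\quad\varphi_1=h(\partial):M_{-1}\to M_{-2},\quad
\psi_0=h:M_{-1}\to M_0,\quad\psi_1=h:M_{-2}\to M_{-1}.
\]
We must show that this identifies $\Lambda$ with $\C\mathcal Q/(\mathcal I)$. Call the vertices $s,e,g_6,d_1$ \emph{outer}, and the vertices $d_5,d_A,d_B,d_C$ \emph{inner}.

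\begin{lemma}\label{lem:outer}
Suppose that $u$ or $v$ is outer. If $u$ and $v$ lie in different components of $\mathcal Q$, then $\Lambda(u,v)=0$. Otherwise $\Lambda(u,v)$ is one-dimensional, spanned by any shortest path from $u$ to $v$.
\end{lemma}

\begin{proof}
If $u$ or $v$ is $s$ or $g_6$, the dimension is given by \eqref{eq:cartan} with $Y=V$ and Theorem \ref{thm:wit}, since $I^V_s=S_h$ and $I^V_{g_6}=S_h\sqrt h$. The Fourier transform gives the cases of $e$ and $d_1$.

It remains to see that the shortest paths are nonzero. Such a path uses only arrows $\psi_i,\alpha_p,\delta_p$, or only arrows $\varphi_i,\beta_p,\gamma_p$. A path of the first kind acts nontrivially on $N$, by \eqref{eq:N}. A path of the second kind is, up to sign, the Fourier transform of one of the first kind, so it acts nontrivially on $\F(N)$.
\end{proof}

\begin{lemma}\label{lem:inner}
For all $p\neq q$ we have $\Lambda(d_5,d_p)=\Lambda(d_p,d_5)=0$ and
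\[
\Lambda(d_5,d_5)=\C\cdot1+\C\cdot\varphi_0\psi_0,\qquad
\Lambda(d_p,d_p)=\C\cdot1+\C\cdot\beta_p\alpha_p,\qquad
\Lambda(d_q,d_p)=\C\cdot\beta_p\alpha_q.
\]
\end{lemma}

\begin{proof}
Let $Y=\overline{O_5}$. Then $\Lambda^Y$ is the quotient of $\Lambda$ by the maps factoring through $s$ or $g_6$, and Lemma \ref{lem:outer} describes those maps. So by \eqref{eq:cartan} it suffices to show that, for inner $u$ and $v$, the multiplicity $[I^Y_u:L_v]$ is one if $u=v$ and zero otherwise.

The closed set $Z=Y\setminus O_5$ has codimension three in $V$, so $H^i_Z(S)=0$ for $i<3$. Since $h$ vanishes on $Z$, we have $H^i_Z(S_h)=0$ for all $i$. Therefore $H^0_Z(S_h/S)=H^1_Z(S_h/S)=0$. Let $j$ be the inclusion of $V\setminus Z$. The composition factors of $S_h/S$ are $D_5$ and $E$, so Lemma \ref{lem:inj} gives
\[
S_h/S=j_*j^*(S_h/S)=j_*j^*D_5=I^Y_{d_5}.
\]
This proves the claim for $u=d_5$.

By the symmetry in \eqref{eq:cartan}, it follows that $D_5$ is not a composition factor of $I^Y_{d_p}$. So $I^Y_{d_p}$ is supported in $Z$, and it equals $I^Z_{d_p}$. The orbit $O_p$ is open in $Z$. By Lemma \ref{lem:inj}, the quotient $I^Z_{d_p}/D_p$ is supported in $\overline{O_1}$, which proves the claim for $u=d_p$.
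\end{proof}

The last two lemmas show that $\Lambda(u,v)=0$ whenever $u$ and $v$ lie in different components of $\mathcal Q$. Hence every object of $\cat$ is a direct sum of two modules, one with composition factors among those of $S_h$ and the other with composition factors among those of $S_h\sqrt h$.

\begin{lemma}\label{lem:cycles}
All $2$-cycles of $\mathcal Q$ are zero in $\Lambda$.
\end{lemma}

\begin{proof}
A $2$-cycle at an outer vertex $u$ is a scalar, by Lemma \ref{lem:outer}. It passes through another vertex, so it kills $L_u(u)\neq0$. Hence it is zero.

For the inner vertices, we claim that $\delta_p\gamma_p$ vanishes on $M_{p,r}$ for $r=-3/2$ and $r=-2$. We may assume that all composition factors of $M$ occur in the same summand $S_h$ or $S_h\sqrt h$ of $N$. Let $0\neq m\in M_{p,r}$, and write
\[
\Delta_pm=\tfrac12\gamma_p(m)\cdot\Id+T,\qquad\tr T=0.
\]
The entries of $T$ have degree $4r$. They transform by the adjoint representation of $\SL(p)$ and are invariant under the other two special linear groups. So they span either zero or a copy of $W_{p,r-1/2}$. By Lemma \ref{lem:mult}, neither summand of $N$ contains both $W_{p,r}$ and $W_{p,r-1/2}$, and so $M$ does not contain both. Thus $T=0$. Lemma \ref{lem:capelli} now gives
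\[
\delta_p\gamma_p(m)=2Q_p\Delta_pm=2(2r+3)(2r+4)\,m=0,
\]
as claimed.

The case $r=-3/2$ says that the $2$-cycle $\delta_p\gamma_p$ is zero. By \eqref{eq:h}, on $M_{-1}$ we have $\psi_1\varphi_1=-\frac14\alpha_p(\delta_p\gamma_p)\beta_p$, where the middle factor acts on $M_{p,-2}$. So $\psi_1\varphi_1=0$. The Fourier transform then gives $\beta_p\alpha_p=0$ and $\varphi_0\psi_0=0$.
\end{proof}

\begin{lemma}\label{lem:square}
For $p\neq q$ we have $\beta_p\alpha_q=\delta_p\gamma_q\neq0$ in $\Lambda$.
\end{lemma}

\begin{proof}
Let $t$ be an indeterminate and put $r=t-3/2$. Consider the $\D[t]$-module $S_h[t]\,h^r=(S_h\sqrt h)[t]\,h^t$. Let $\GL$ act on it through $S_h\sqrt h$, fixing $t$ and the symbol $h^t$. This action is compatible with the action of $\GL$ on $\D$. Its derivative differs from the action of $\mathfrak g$ through $\D$ by $t$ times a character of $\mathfrak g$.

Let $K$ be the $\D[t]$-submodule generated by the entries of $m=Q_qh^r$. It is stable under $\GL$, and the two actions of $\mathfrak g$ agree on $M=K/tK$. So $M$ is an object of $\cat$, generated by the entries of the image $\overline m\in M(d_q)$ of $m$. Thus $M$ is a quotient of $P_{d_q}$, and Lemma \ref{lem:inner} gives
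\[
M(d_p)=\Lambda(d_q,d_p)\,\overline m=\C\cdot\beta_p\alpha_q\overline m.
\]
By \eqref{eq:N}, the following matrices have entries in $K$:
\[
\beta_p\alpha_qm=4t(1-2t)\,Q_ph^r,\qquad\delta_p\gamma_qm=4t(1+2t)\,Q_ph^r.
\]
Hence $\Hom_{\GL}(W_{p,-3/2},K)$ is nonzero. By Lemma \ref{lem:mult} it is a submodule of $\C[t]\cdot Q_ph^r$, so it is free of rank one over $\C[t]$. Its reduction modulo $t$ is $M(d_p)$, and therefore $\beta_p\alpha_q\overline m\neq0$.

The difference $\delta_p\gamma_qm-\beta_p\alpha_qm$ is $2t$ times the sum of the two matrices, so its entries lie in $tK$. Thus $\delta_p\gamma_q\overline m=\beta_p\alpha_q\overline m$. By Lemma \ref{lem:inner}, $\delta_p\gamma_q$ is a scalar multiple of $\beta_p\alpha_q$ in $\Lambda$, and evaluation at $\overline m$ shows that the scalar is one.
\end{proof}

\begin{proof}[Proof of the Theorem on the Quiver Structure]
The relations $\mathcal I$ hold in $\Lambda$, by \eqref{eq:h} and Lemmas \ref{lem:cycles} and \ref{lem:square}. So we have a homomorphism $\C\mathcal Q/(\mathcal I)\to\Lambda$. By Lemmas \ref{lem:outer}--\ref{lem:square}, the space $\Lambda(u,v)$ is zero for $u,v$ in different components, and otherwise it is one-dimensional and spanned by a path. The homomorphism is therefore surjective, and $\dim\Lambda=3^2+5^2$.

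We check that $\C\mathcal Q/(\mathcal I)$ has at most this dimension. In the first component, every path of length three contains a $2$-cycle. In the second, consider a path $u_0\to u_1\to u_2\to u_3$ with $u_0\neq u_2$. The vertex $u_3$ is adjacent to both $u_0$ and $u_2$, so the relations allow us to replace $u_1$ by $u_3$. This creates a $2$-cycle. Hence all paths of length three vanish modulo $\mathcal I$. Among shorter paths, the $2$-cycles vanish, and any two others with the same source and target are equal modulo $\mathcal I$. So each ordered pair of vertices in the same component contributes at most one dimension.

Thus $\Lambda\cong\C\mathcal Q/(\mathcal I)$. By Section \ref{sec:quiv}, the functor $M\mapsto(M(u))_u$, with the arrows acting by the operators above, is an equivalence from $\cat$ to $\operatorname{rep}(\mathcal Q,\mathcal I)$.
\end{proof}

\end{document}
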